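# A short proof of the calibration and detection theorem for the multiscale network scan

Claude

*Autonomous unpublished manuscript*

## Abstract

Papamichalis and Ruane introduced a Haar wavelet scan for sparse networks with a measured vertex coordinate. Their main theorem gives a uniform linearization of the estimator, validity of its multiplier bootstrap, and matching upper and lower rates for detection and localization. We give a short, self-contained proof of the whole theorem. It uses no high-dimensional central limit theorem, no Gaussian comparison inequality and no Fano inequality. It needs fewer rate conditions than the original, and it gives familywise error control for any number of nonzero coefficients.

## 1. Introduction

**The known result.** We reprove Theorem 4.3 of Papamichalis and Ruane [PR], "Unconditional guarantees for the regular-design instance", which is stated in detail as their Theorem F.6. The only earlier proof we know is theirs, in Appendices C–F. It combines:

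- a general conditional Bernstein–Taylor reduction;
- a general bootstrap theorem, based on the high-dimensional central limit theorem of [CCK17], the Gaussian comparison and anti-concentration inequalities of [CCK15], and the Dvoretzky–Kiefer–Wolfowitz inequality;
- a general minimax theorem, based on an overlap count across scales and Fano's inequality;
- five lemmas that verify the hypotheses of these theorems.

Much sharper high-dimensional central limit and bootstrap theorems are now known for i.i.d. sums [LM]. Our point is that no theorem of this kind is needed.

**What is new.** The estimator is a smooth function of independent binomial counts. Each count can be coupled with a normal variable up to an error of $O(\log n)$. Condition (C2) of [PR] says that errors of this size are negligible *even when added with no cancellation*. The Gaussian approximation therefore follows from a one-dimensional coupling and the triangle inequality.

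The other parts also shorten. One gradient estimate controls the linearization, the standard errors and the bootstrap. The lower bounds need only the finest scale, where the likelihood ratios are independent, and one second moment gives both bounds.

We prove the coupling and the anti-concentration bound that we use (Lemmas 1 and 2). The only outside facts are textbook inequalities: Bernstein, Chebyshev, Jensen and the Gaussian tail bound.

The resulting theorem is somewhat stronger than the original.

1. The linearization and calibration statements hold for every bounded surface that is constant on cells. This includes multiple-atom configurations, which [PR] leaves unverified.
2. Their conditions (C1), $n^2\rho\delta^2\ge\log^{7+\gamma}n$, and (C3), $\kappa\sqrt{\rho\log n}=o(n\delta^2)$, are not assumed. Neither is their bound on the column sums of the smoother.
3. Their condition (C4), that the finest level $j_1$ satisfy $j_1/\log\log n\to\infty$, is weakened to $j_1\to\infty$.

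**Credit.** Binning, transforming and coupling to Gaussians is the strategy of Brown, Cai and Zhou [BCZ] in wavelet regression. Lemma 1 is a weak form of the quantile inequality of Komlós, Major and Tusnády [KMT]. See [CP, MZ] for sharp forms, and [K] for an approach through comparison of tails. Our proof uses the classical likelihood-ratio order [KM]. Lemma 2 is a version of the anti-concentration inequality of [CCK15], and moving along facet normals is an idea from Nazarov's work [N]. The lower bound is the standard second-moment method [IS].

## 2. Setting and theorem

The setting is (S1)–(S8) of [PR], with the relaxations above. Fix $B,\kappa>0$ and $\alpha\in(0,1)$. Everything else may depend on $n$, which is a power of two. Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $B$ and $\kappa$. Unmarked norms are Euclidean. Put $v(t)=t(1-t)$.

**Model.** Take integers $0\le J_0<j_0\le j_1<J$, put $\delta=2^{-J}$, and assume $n\delta\ge4$. A *cell* is a set $(I\times I')\cup(I'\times I)$, where $I,I'\subset[0,1]$ are dyadic intervals of length $\delta$. It is *diagonal* if $I=I'$. *Coarse cells* are defined in the same way with length $2^{-J_0}$.

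Let $\mathcal F$ be the set of functions $f$ on $[0,1]^2$ that are constant on cells and satisfy $|f|\le B$. The edge indicators $A_{ij}$, $1\le i<j\le n$, are independent, with
$$
\operatorname{logit}P(A_{ij}=1)=\operatorname{logit}\rho+f\Big(\frac{i-1/2}{n},\frac{j-1/2}{n}\Big),\qquad f\in\mathcal F,\quad \rho\to0 .
$$
The edge probability $p_q$ in cell $q$ lies in $[e^{-B}\rho,e^B\rho]$. The *null class* $\mathcal F_0$ consists of the mean-zero $f\in\mathcal F$ that are constant on coarse cells.

**Atoms.** Let $\psi_I$ be the $L^2$-normalized Haar function of $I$. Let $\lambda=\{I,I'\}$ range over the pairs of distinct dyadic intervals of a common length $h_\lambda=2^{-j}$, $j_0\le j\le j_1$. Put
$$
\Psi_\lambda=\frac{\psi_I\otimes\psi_{I'}+\psi_{I'}\otimes\psi_I}{\sqrt2},\qquad
\theta_\lambda=\int f\,\Psi_\lambda,\qquad c_{\lambda q}=\int_q\Psi_\lambda .
$$
The atoms $\Psi_\lambda$ are orthonormal and orthogonal to $\mathcal F_0$. Their number $m$ satisfies $2m\le\frac43 4^{j_1}\le n^2$.

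The support $D_\lambda$ of $\Psi_\lambda$ lies in one coarse cell. It consists of $(h_\lambda/\delta)^2$ off-diagonal cells, on which $c_{\lambda q}=\pm\sqrt2\,\delta^2/h_\lambda$. Hence
$$
\sum_qc_{\lambda q}=0,\qquad \|c_\lambda\|_1=\sqrt2\,h_\lambda,\qquad \|c_\lambda\|=\sqrt2\,\delta,\qquad
\theta_\lambda=\sum_qc_{\lambda q}\operatorname{logit}p_q. \tag{1}
$$

**Data.** For an off-diagonal cell $q$, let $X_q$ be the edge frequency among its pairs with $i+j$ even. For any cell $q$, let $Y_q$ be the edge frequency among its pairs with $i+j$ odd. Put $W=(X,Y)$, $p=EW$ and $N=(n\delta)^2/2$. The coordinates of $W$ are independent, and
$$
N_rW_r\sim\operatorname{Bin}(N_r,p_r),
$$
where $N_r=N$ for off-diagonal cells and $N_r=N/2$ for diagonal cells.

**Estimator.** Let $\operatorname{logit}_\tau$ be the logit after clipping to $[\tau,1-\tau]$, where $0<\tau\le e^{-B}\rho/8$. Let $S$ be a deterministic matrix, indexed by cells, with nonnegative entries and row sums one. Let $\Pi$ be area-weighted averaging over coarse cells. Define the baseline $b(y)$ and the stabilized frequency $\tilde p_q$ by
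$$
\operatorname{logit}b(y)=\Pi\operatorname{logit}_\tau(Sy),\qquad
\tilde p_q(x,y)=\frac{Nx_q+\kappa b_q(y)}{N+\kappa}.
$$
The estimator is $\hat\theta_\lambda=\Phi_\lambda(W)$, where
$$
\Phi_\lambda(x,y)=\sum_qc_{\lambda q}\big\{\operatorname{logit}_\tau\tilde p_q(x,y)-\operatorname{logit}b_q(y)\big\}.
$$

**Standard errors.** Put $V=\operatorname{diag}(v(p_r)/N_r)$ and $\hat V=\operatorname{diag}(v(\hat p_r)/N_r)$. On the $X$-coordinates, $\hat p_q=\tilde p_q(W)$. On the $Y$-coordinates we allow $\hat p_r$ to be any $[0,1]$-valued function of $W$, which covers the choice in [PR]. Define
$$
g_\lambda=V^{1/2}\nabla\Phi_\lambda(p),\quad
\hat g_\lambda=\hat V^{1/2}\nabla\Phi_\lambda(W),\quad
s_\lambda=\|g_\lambda\|,\quad \hat s_\lambda=\|\hat g_\lambda\|.
$$
Any convention may be used where the gradient does not exist or $\hat s_\lambda=0$. Neither happens on the event $\mathcal E$ below.

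**Bootstrap and scan.** With $Z^*$ a standard normal vector independent of the data, put
$$
T=\max_\lambda\frac{|\hat\theta_\lambda-\theta_\lambda|}{\hat s_\lambda},\qquad
T^*=\max_\lambda\frac{|\langle\hat g_\lambda,Z^*\rangle|}{\hat s_\lambda}.
$$
Let $\hat F$ be either the conditional distribution function of $T^*$ given $W$, or its empirical version from $B_*\to\infty$ independent draws. Put $\hat c=\inf\{t:\hat F(t)\ge1-\alpha\}$.

The scan rejects "$\theta_\lambda=0$" when $|\hat\theta_\lambda|>\hat c\,\hat s_\lambda$. If it rejects anything, it selects a maximizer of $|\hat\theta_\lambda|/\hat s_\lambda$ and reports the sign of that $\hat\theta_\lambda$.

A *localization rule* outputs a measurable set $D$ and a width $h$. When the true atom is $\lambda$, its loss is
$$
\min\Big\{1,\ \frac{|D\triangle D_\lambda|}{2|D_\lambda|}+\mathbf 1\{h\ne h_\lambda\}\Big\}.
$$
Abstaining has loss one.

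**Rates.** Write
$$
L=\log n,\quad \ell=\log(2m),\quad M=N\rho,\quad \eta=\sqrt{\frac LM},\quad
\varepsilon_\lambda=\frac{h_\lambda L}{\delta\sqrt M},\quad \varepsilon=\max_\lambda\varepsilon_\lambda .
$$
With $h_{\max}=2^{-j_0}$, condition (C2) of [PR] reads
$$
\varepsilon\sqrt L=\frac{\sqrt2\,h_{\max}\log^{3/2}n}{\sqrt\rho\,n\,\delta^2}\longrightarrow0. \tag{C2}
$$

**Theorem.** *Assume* (C2). *For all large $n$ and every $f\in\mathcal F$ there is an event $\mathcal E$, determined by $W$, with $P(\mathcal E)\ge1-n^{-2}$, such that the following hold. All bounds and limits are uniform in $f$ and $\lambda$.*

**(a) Linearization and studentization.** *We have $s_\lambda^2\asymp(n^2\rho)^{-1}$ and*
$$
\frac{|\Phi_\lambda(p)-\theta_\lambda|}{s_\lambda}\le\frac{C\kappa h_\lambda\sqrt\rho}{n\delta^2}.
$$
*On $\mathcal E$,*
$$
\frac{|\hat\theta_\lambda-\theta_\lambda-\langle\nabla\Phi_\lambda(p),W-p\rangle|}{s_\lambda}\le C\varepsilon_\lambda=o(\ell^{-1/2}),\qquad
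\Big|\frac{\hat s_\lambda}{s_\lambda}-1\Big|\le C\eta=o(\ell^{-1}).
$$

**(b) Calibration.** *On $\mathcal E$,*
$$
\sup_t\big|P(T\le t)-P(T^*\le t\mid W)\big|\le C\varepsilon\sqrt L .
$$
*The intervals $\hat\theta_\lambda\pm\hat c\,\hat s_\lambda$ cover all the $\theta_\lambda$ with probability $1-\alpha+o(1)$. The probability of rejecting any true hypothesis is at most $\alpha+o(1)$.*

**(c) Detection and localization.** *Assume also that $j_1\to\infty$. Consider alternatives $f=f_0\pm ah_\lambda\Psi_\lambda\in\mathcal F$ with $f_0\in\mathcal F_0$ and $a>0$.*

*(i) There is a constant $C_{\rm up}$ such that, if $a^2n^2\rho h_\lambda^2\ge C_{\rm up}\ell$, then with probability tending to one the scan rejects, selects $\lambda$ and reports the correct sign.*

*(ii) Call $\lambda=\{I,I'\}$ matched if $I$ and $I'$ are the halves of one dyadic interval. The number $m'$ of matched atoms satisfies $\log(2m')\asymp\ell$. Restrict to matched atoms, with amplitude $a_h\in(0,\sqrt2B]$ at width $h$, and suppose that*
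$$
\max_h\ a_h^2n^2\rho h^2\le\tfrac12e^{-2B}\log(2m').
$$
*Then the minimax sum of the two error probabilities, in testing $\mathcal F_0$ against these alternatives, tends to one. The minimax localization risk is at least $\frac12-o(1)$.*

Since $\|h_\lambda\Psi_\lambda\|_\infty=1/\sqrt2$, the condition $a_h\le\sqrt2B$ says only that the perturbation is bounded by $B$.

## 3. Two lemmas

Notation in this section is local.

**Lemma 1 (coupling).** *Let $\mu=Np$, $\sigma^2=Np(1-p)$ and $1\le t\le\sigma/18$. Let $Z$ be standard normal, and let $X\sim\operatorname{Bin}(N,p)$ be its quantile transform, so that $X$ is a nondecreasing function of $Z$. With probability at least $1-18Ne^{-t^2/8}$,*
$$
|X-\mu|\le t\sigma\qquad\text{and}\qquad|X-\mu-\sigma Z|\le9t^2 .
$$

*Proof.* We trap $X$ between $X_\pm=\lfloor\mu+\sigma Z\pm8t^2\rfloor$. Note that
$$
|X_\pm-\mu-\sigma Z|\le9t^2\le t\sigma/2 .
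$$
Let $\mathcal I=\{k\in\mathbb Z:|k-\mu|\le t\sigma\}$ and $\omega=2e^{-t^2/8}$. Each of $X,X_+,X_-$ falls outside $\mathcal I$ with probability at most $\omega$. For $X_\pm$ this is the Gaussian tail bound. For $X$ it is Bernstein's inequality, $P(|X-\mu|>x)\le2\exp\{-x^2/(2\sigma^2+2x/3)\}$.

Let $k\in\mathcal I$ and $d=k-\mu$, so that $|d|+1\le2t\sigma\le\sigma^2/9$. Using $|\log(1+u)-u|\le u^2$ for $|u|\le\frac12$, we get
$$
\log\frac{P(X=k+1)}{P(X=k)}
=\log\Big(1-\frac d{N(1-p)}\Big)-\log\Big(1+\frac{d+1}{Np}\Big)
=-\frac{d+\xi}{\sigma^2},
$$
with $|\xi|\le1+t^2+4t^2\le6t^2$. Moving from $x$ to $x+1$ multiplies the $N(0,\sigma^2)$ density by $e^{-(x+1/2)/\sigma^2}$. Therefore
$$
\log\frac{P(X_\pm=k+1)}{P(X_\pm=k)}=-\frac{d\mp8t^2+\xi_\pm}{\sigma^2},\qquad \tfrac12\le\xi_\pm\le\tfrac32 .
$$
So on $\mathcal I$ the ratio $P(X_+=k)/P(X=k)$ increases, and $P(X_-=k)/P(X=k)$ decreases.

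Two mass functions with a monotone ratio cross once, so their distribution functions are ordered. Apply this to the three laws conditioned on $\mathcal I$. Conditioning changes each distribution function by at most $\omega$. Hence the unconditioned distribution functions satisfy
$$
F_+\le F+2\omega,\qquad F\le F_-+2\omega .
$$
All three variables are nondecreasing functions of $Z$. Thus
$$
P(X_+\le k<X)=\max\{F_+(k)-F(k),0\}\le2\omega,
$$
and likewise $P(X\le k<X_-)\le2\omega$. Sum the first bound over $-1\le k\le N-1$ and the second over $0\le k\le N$. We obtain $X_-\le X\le X_+$ and $X\in\mathcal I$, except with probability $(4N+5)\omega\le9N\omega$. ∎

**Lemma 2 (anti-concentration).** *Let $u_1,\dots,u_m$ be unit vectors, let $G(z)=\max_i|\langle u_i,z\rangle|$, and let $Z$ be a standard normal vector. The distribution function of $G=G(Z)$ is Lipschitz with constant $\sqrt{2\log(2m)}$.*

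*Proof.* For almost every $z$, a unique vector $u(z)$ in the set $\{\pm u_i\}$ maximizes $\langle u,z\rangle$. Fix $d>0$. The map $z\mapsto z+d\,u(z)$ leaves $u(z)$ unchanged and increases $G(z)$ by $d$. It is therefore injective. It is piecewise a translation, so it preserves volume. It multiplies the Gaussian density by $e^{-dG(z)-d^2/2}$. Hence
$$
P(G>t+d)\ \ge\ E\big[e^{-dG-d^2/2};\,G>t\big]\ \ge\ P(G>t)-d\,EG-d^2/2 .
$$
Subdividing $[t,t+d]$ removes the term $d^2/2$, so the Lipschitz constant is at most $EG$. Finally, Jensen's inequality gives $e^{xEG}\le2me^{x^2/2}$. Take $x=\sqrt{2\log(2m)}$. ∎

We also use the union bound
$$
P\Big(\max_{i\le m}|\langle w_i,Z\rangle|>x\max_{i\le m}\|w_i\|\Big)\le2me^{-x^2/2}. \tag{2}
$$

## 4. Proof of (a)

Throughout, $n$ is large. Since $h_\lambda\ge2\delta$ and $M\le N\le n^2$, condition (C2) gives
$$
N^{-1}\le M^{-1/2}\le\eta,\qquad n^{-1}\le\eta\sqrt L\le\varepsilon\to0,\qquad h_\lambda\le\delta\sqrt N. \tag{3}
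$$
Also $\ell\le2L$, so $\varepsilon\sqrt\ell\to0$ and $\eta\ell\to0$.

**The event.** Define
$$
\mathcal R=\{z:|z_r-p_r|\le6\sqrt{LV_{rr}}\ \text{ for all }r\},\qquad \mathcal E=\{W\in\mathcal R\}.
$$
On this box, $\|z-p\|_\infty\le C\rho\eta$.

Apply Lemma 1 with $t=6\sqrt L$ to each count $N_rW_r$, using independent normal variables. This is allowed because $N_rv(p_r)\asymp M$ and $M/L\to\infty$. Since $\sum_rN_r\le n^2/2$, the total failure probability is at most $9n^{-5/2}$. We may thus realize $W$ together with a standard normal vector $Z$ so that, with probability at least $1-n^{-2}$,
$$
W\in\mathcal R\qquad\text{and}\qquad\|W-p-V^{1/2}Z\|_\infty\le CL/N. \tag{4}
$$

The rest of this section is deterministic. Fix $\lambda$ and drop it from the subscripts of $\Phi,c,h,\theta,g,s$.

**The gradient.** Let $(x,y)\in\mathcal R$. Its coordinates lie in the interval
$$
K=(e^{-B}\rho/2,\ 2e^B\rho)\subset(\tau,\tfrac12).
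$$
So do those of $Sy$, $b(y)$ and $\tilde p$, since each is an average, on the linear or the logit scale, of numbers in $K$. No clipping occurs, and $v\asymp\rho$ on $K$.

The baseline $b(y)$ is constant on the coarse cell containing the atom, and $\sum_qc_q=0$. Hence
$$
\Phi=\sum_qc_q\operatorname{logit}\tilde p_q,\qquad
\tilde p_q=x_q+O(\kappa\rho/N)=p_q(1+O(\eta)). \tag{5}
$$
Differentiating gives
$$
\frac{\partial\Phi}{\partial x_q}=\frac N{N+\kappa}\,\frac{c_q}{v(\tilde p_q)},\qquad
\nabla_y\Phi=\frac\kappa{N+\kappa}\sum_q\frac{c_q\nabla b_q}{v(\tilde p_q)},\qquad
\nabla b_q=\sum_{q'}\Pi_{qq'}\frac{v(b_q)}{v((Sy)_{q'})}S_{q'\cdot}\,. \tag{6}
$$
Both $\Pi$ and $S$ are stochastic matrices, so $\|\nabla b_q\|_1\le C$. Therefore, everywhere on $\mathcal R$,
$$
\frac{\partial\Phi}{\partial x_q}=\frac{c_q}{v(p_q)}(1+O(\eta)),\qquad
\|\nabla_y\Phi\|_1\le\frac{Ch}M. \tag{7}
$$

**Standard errors.** By (5) and (7), the $X$-coordinates of $g$, and on $\mathcal E$ those of $\hat g$, have the form
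$$
\frac{c_q}{\sqrt{Nv(p_q)}}\,(1+O(\eta)).
$$
By (1), these blocks have norm $\asymp\delta/\sqrt M$. All entries of $V$ and $\hat V$ are at most $1/N$. So by (7) and (3), both $Y$-blocks have norm at most $Ch/(M\sqrt N)\le C\eta\delta/\sqrt M$. It follows that
$$
s\asymp\frac\delta{\sqrt M}\asymp\frac1{n\sqrt\rho},\qquad\text{and}\qquad
\|\hat g-g\|\le C\eta s\ \text{ on }\mathcal E. \tag{8}
$$
In particular $|\hat s/s-1|\le C\eta$ on $\mathcal E$. Note also that $hL/M\asymp\varepsilon_\lambda s$.

**Bias.** At $(x,y)=p$, equations (1) and (5) give $|\Phi(p)-\theta|\le C\kappa h/N$. Dividing by $s$ gives the stated bound.

**Linearization.** By (7) and (3), $\|\nabla\Phi(z)-\nabla\Phi(p)\|_1\le Ch\eta/\rho$ for $z\in\mathcal R$. On $\mathcal E$, the mean value theorem gives
$$
|\Phi(W)-\Phi(p)-\langle\nabla\Phi(p),W-p\rangle|\le\frac{Ch\eta}\rho\cdot\rho\eta=\frac{ChL}M\le C\varepsilon_\lambda s .
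$$
The bias $C\kappa h/N$ is also at most $ChL/M$. This proves (a). ∎

## 5. Proof of (b)

Put $u_\lambda=g_\lambda/s_\lambda$, $\hat u_\lambda=\hat g_\lambda/\hat s_\lambda$ and $G(z)=\max_\lambda|\langle u_\lambda,z\rangle|$. Let $H$ be the distribution function of $G(Z)$. We compare both $T$ and $T^*$ with $G$.

**The statistic.** By (7), $\|\nabla\Phi_\lambda(p)\|_1\le Ch_\lambda/\rho$. On the event (4), replacing $W-p$ by $V^{1/2}Z$ in the linear term therefore costs at most $Ch_\lambda L/M\le C\varepsilon s_\lambda$. With (a), this gives
$$
\max_\lambda\Big|\frac{\hat\theta_\lambda-\theta_\lambda}{s_\lambda}-\langle u_\lambda,Z\rangle\Big|\le C\varepsilon .
$$
By (2), $G(Z)\le3\sqrt L$ except with probability $n^{-2}$. Replacing $s_\lambda$ by $\hat s_\lambda$ then costs at most $C\eta\sqrt L\le C\varepsilon$. So $|T-G(Z)|\le C\varepsilon$ except with probability $2n^{-2}$.

**The bootstrap.** On $\mathcal E$, (8) gives $\|\hat u_\lambda-u_\lambda\|\le2\|\hat g_\lambda-g_\lambda\|/s_\lambda\le C\eta$. By (2), conditionally on $W$,
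$$
|T^*-G(Z^*)|\le\max_\lambda|\langle\hat u_\lambda-u_\lambda,Z^*\rangle|\le C\eta\sqrt L\le C\varepsilon
$$
except with probability $n^{-2}$.

By Lemma 2, $H$ is Lipschitz with constant $2\sqrt L$. Since $n^{-2}\le\varepsilon$, we conclude that
$$
\sup_t|P(T\le t)-H(t)|\le C\varepsilon\sqrt L,\qquad
\sup_t|P(T^*\le t\mid W)-H(t)|\le C\varepsilon\sqrt L\ \text{ on }\mathcal E. \tag{9}
$$
This proves the first claim.

**Coverage.** Fix $0<\beta<\min(\alpha,1-\alpha)$. As $H$ is continuous, there are deterministic $t_\pm$ with $H(t_\pm)=1-\alpha\pm\beta$. By (9), and by Chebyshev's inequality if $\hat F$ is empirical, $\hat F(t_\pm)\to1-\alpha\pm\beta$ in probability. Hence
$$
P(t_-<\hat c\le t_+)\to1. \tag{10}
$$
By (9) again, $|P(T\le\hat c)-(1-\alpha)|\le\beta+o(1)$, and $\beta$ can be arbitrarily small. The event $\{T\le\hat c\}$ is simultaneous coverage, and on it no true hypothesis is rejected. ∎

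## 6. Proof of (c)

**(i) Upper bound.** By (2), $1-H(2\sqrt\ell)\le1/(2m)\to0$. In particular $t_+\le2\sqrt\ell$ for large $n$. By (8), (9) and (10), with probability tending to one,
$$
T\le2\sqrt\ell,\qquad\hat c\le2\sqrt\ell,\qquad\max_\lambda\hat s_\lambda\le\frac{C_1}{n\sqrt\rho},
$$
for a constant $C_1$. Take $C_{\rm up}=25C_1^2$.

The true atom has $\theta_\lambda=\pm ah_\lambda$, so $|\theta_\lambda|/\hat s_\lambda\ge5\sqrt\ell$. Its statistic $\hat\theta_\lambda/\hat s_\lambda$ therefore has the correct sign and modulus at least $3\sqrt\ell>\hat c$. Every other coefficient is zero, so every other statistic has modulus at most $2\sqrt\ell$. This proves (i).

**(ii) Lower bounds.** At the finest width $h=2^{-j_1}$ there are $k=2^{j_1-1}$ matched atoms $\Psi_1,\dots,\Psi_k$. We have $k\le m'<2k$ and $k\le m\le4k^2$, so $\log(2m')\asymp\ell$. The supports $D_1,\dots,D_k$ are disjoint and have equal area. Each contains $(nh)^2$ pairs $i<j$.

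It suffices to consider the law $P_0$ of $f=0$ and the laws $P_i$ of $f=a_hh\Psi_i$. Any auxiliary randomness is included in the data. The likelihood ratios $R_i=dP_i/dP_0$ depend on disjoint sets of pairs, so they are independent under $P_0$.

On $D_i$ the logit moves by $\pm a_h/\sqrt2$, so the edge probability moves by at most $\Delta=e^B\rho a_h/\sqrt2$. For $\rho\le\frac12$,
$$
E_0R_i^2\le\Big(1+\frac{\Delta^2}{v(\rho)}\Big)^{(nh)^2}\le\exp\big(e^{2B}a_h^2n^2\rho h^2\big)\le\sqrt{2m'}\le2\sqrt k .
$$
Consequently
$$
\zeta:=\frac1k\Big(\sum_iE_0R_i^2\Big)^{1/2}\le(4/k)^{1/4}\to0 .
$$

*Detection.* By independence, $\bar R=k^{-1}\sum_iR_i$ satisfies $E_0|\bar R-1|\le\zeta$. So every rejection region $\Omega$ satisfies
$$
P_0(\Omega)+\max_iP_i(\Omega^c)\ \ge\ P_0(\Omega)+E_0[\bar R;\Omega^c]\ \ge\ 1-\zeta .
$$
The test that never rejects has error sum one, so the minimax error sum tends to one.

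*Localization.* Given a rule, let $\Omega_i$ be the event that its loss against atom $i$ is below $\frac12$. On $\Omega_i$ we have $|D\triangle D_i|<|D_i|$. Since $|D_i\triangle D_{i'}|=2|D_i|$ for $i\ne i'$, the triangle inequality shows that the events $\Omega_i$ are disjoint. Hence
$$
\frac1k\sum_iP_i(\Omega_i)=\frac1kE_0\sum_iR_i\mathbf 1_{\Omega_i}\le\frac1kE_0\Big(\sum_iR_i^2\Big)^{1/2}\le\zeta .
$$
For some $i$ the expected loss is therefore at least $(1-\zeta)/2$. This completes the proof of the theorem. ∎

## 7. Remark: the auxiliary envelopes of [PR]

Theorem F.6(a) of [PR] also refers to the intermediate rates in their Lemma F.4. Their information, studentizer and bias rates are contained in (a). We did not need the others, but they can be read off from Section 4.

*Leverage, variances and correlations.* A single edge has weight
$$
\frac{|\partial_r\Phi(p)|}{N_rs}\le(N_rv(p_r))^{-1/2}\le CM^{-1/2}
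$$
in the standardized linear term. On $\mathcal E$, (5) gives $\hat V_{qq}/V_{qq}=1+O(\eta)$ on the $X$-coordinates, and (8) gives $|\langle\hat u_\lambda,\hat u_{\lambda'}\rangle-\langle u_\lambda,u_{\lambda'}\rangle|\le C\eta$.

*Curvature and gradient change.* Differentiate (6) once more. Each factor $v(\cdot)^{\pm1}$ has logarithmic derivative $O(1/\rho)$. The gradient of its argument is bounded entrywise on $\mathcal R$ by a fixed vector of $\ell^1$-norm $O(1)$. So in the matrix $(\sup_{\mathcal R}|\partial_r\partial_{r'}\Phi|)$, row $x_q$ sums to $O(|c_q|/\rho^2)$, and the $y$-rows together sum to $O(h/(\rho M))$. The box $\mathcal R$ contains the Bernstein rectangle of [PR] and has sides $O(\rho\eta)$. Their curvature envelope is therefore $O(\varepsilon_\lambda)$, and their gradient-change envelope is $O(\eta)$.

*Baseline variance.* Suppose, as in [PR], that $J_0$ is fixed, the column sums of $S$ are bounded, and $\hat p_r=O(\rho)$ on $\mathcal E$. Let the constants depend on these bounds. The entries of $\Pi S$ are then $O(\delta^2)$, so $\|\nabla b_q\|^2\le\|\nabla b_q\|_1\|\nabla b_q\|_\infty\le C\delta^2$. By (6), the $Y$-blocks of $g$ and $\hat g$ have norm $O(\kappa s/N)$, which is their rate.
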